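# Shortest paths in Lagrangian flow networks: what closeness measures in two-dimensional periodically driven flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine what closeness centrality measures in the Lagrangian flow network of a two-dimensional, incompressible, time-periodic flow. For a short cutoff $L$, we show that it records the largest stretching within any time window up to $L$, apart from a factor polynomial in $L$. This proves its numerically observed agreement with finite-time Lyapunov exponents. Without cutoff, a different law holds. If tracers may be displaced by $\delta$ per period and the boxes are much smaller than $\delta$, then $\delta$ times the network distance approaches the integral of d(area)/length over the invariant curves that separate the two nodes. The error is at most a constant times the square root of the area covered neither by such curves nor by ergodic components. Closeness is therefore largest at the area median of the invariant curves, and it can be smallest in the chaotic region. For a weakly driven vortex flow, we obtain the limiting closeness field explicitly.

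> A flow network links two regions whenever fluid passes between them in one time step. Nodes from which the others are quickly reached have been observed to mark chaotic motion. This work shows that two separate mechanisms are involved. Short paths follow the stretching of fluid elements. Long paths spend almost all of their time crossing regular regions, at a cost that depends only on areas and lengths.

## I. Introduction

Discretizing the transfer operator of a flow yields a directed network whose nodes are small boxes. Ser-Giacomi *et al.* [1] related the degree in such networks heuristically to the finite-time Lyapunov exponent (FTLE). Lindner and Donner [2] turned to shortest paths and introduced closeness with a cutoff. For a driven vortex flow, they found numerically that this measure reproduces the maxima of the FTLE field, with areas under the receiver operating characteristic curve (AUC) of up to 0.99. They also found that closeness singles out the chaotic layer, and recommended omitting the cutoff when no time scale is preferred. A derivation was left open.

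Subsequent analytical work has concentrated on other measures. Banisch *et al.* [3] estimated degree and clustering in trajectory networks by linearization, and Ser-Giacomi *et al.* [4] expressed betweenness through stretching factors. Frahm and Shepelyansky [5] computed path lengths within a chaotic component. They observed logarithmic growth with network size for strong chaos, and algebraic growth when large islands are present. For pseudo-orbits with jumps of size $\delta$, Richeson and Wiseman [6] proved general bounds, which in two dimensions give connecting chains of length $O(\delta^{-2})$. We are not aware of an asymptotic formula for path lengths or closeness when regular and chaotic motion coexist.

Several ideas used below come from neighboring fields. Isoperimetric growth of reachable sets in incompressible flows appears in the work of Cardaliaguet *et al.* [7] and Burago *et al.* [8]. Averaging of minimum-time problems over a fast angle is treated by Bombrun and Pomet [9]. Lipschitz functions as obstructions to pseudo-orbits are studied by Fathi and Pageault [10]. For small random perturbations, the reduction of a Hamiltonian flow to a graph goes back to Freidlin and Wentzell, and Dolgopyat and Koralov [11] showed how an ergodic component becomes a vertex of that graph.

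This work proves the observed relation between cutoff closeness and stretching (Theorem 1). Its main result is a law for the distances between all pairs of nodes (Theorem 2), which needs neither near-integrability nor hyperbolicity and allows infinitely many island chains. This law explains the closeness pattern of the weakly driven vortex. It also shows that closeness without cutoff is not a general indicator of chaos.

Section II collects the dynamical and geometric tools, Section III defines the networks, and Section IV recalls the vortex model. The results and their proofs are given in Section V and discussed in Section VI.

## II. Methodological background

### A. Flow map and Lyapunov exponents

The domain $\Omega$ is a closed flat cylinder or a closed disc, scaled to have area $m(\Omega)=1$. We write $|x-y|$ for the geodesic distance. The flow over one period is a $C^2$ area-preserving diffeomorphism $f$ that maps each boundary circle to itself.

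The FTLE over $L$ periods is $\lambda_L(x)=L^{-1}\log\|\nabla f^L(x)\|$. It converges almost everywhere to the Lyapunov exponent $\lambda(x)\ge0$. For almost every $x$ and every $\eta>0$, there is a constant $C$ such that [12]

$$\|\nabla f^n(f^jx)\|\le Ce^{\eta j+(\lambda(x)+\eta)n}\qquad(j,n\ge0).\tag{1}$$

By an *ergodic component* we mean an invariant set of positive area on which $f$ is ergodic. By Pesin's theorem, $\{\lambda>0\}$ is, up to a null set, a countable union of ergodic components [12].

### B. Growth of sets

Put $g(v)=\min(v,1-v)^{1/2}$ and $G(v)=\int_0^v dt/g(t)$. The relative isoperimetric inequality [13] provides a constant $\iota>0$ such that every set $E$ has perimeter at least $\iota\,g(m(E))$ in the interior of $\Omega$. Let $E^\delta$ be the open $\delta$-neighborhood of a nonempty Borel set $E$. The coarea formula gives $\frac{d}{dt}m(E^t)\ge\iota\,g(m(E^t))$ for almost every $t>0$, so

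$$G(m(E^\delta))\ge\min\{G(m(E))+\iota\delta,\;G(1)\}.\tag{2}$$

For $0\le p\le1$, moving the mass of $p$ to the ends of $[0,1]$ shows that

$$\int_0^1\frac{p(v)}{g(v)}\,dv\le3\Big(\int_0^1p(v)\,dv\Big)^{1/2}.\tag{3}$$

We set $C_\Omega=3/\iota$.

### C. Barriers

Let $\mathbb T=\mathbb R/\mathbb Z$. A *chart* consists of a $C^1$ embedding $\Psi$ of $\mathbb T\times[0,1]$ into the interior of $\Omega$, an integer $q\ge1$, and a compact set $\Sigma\subset(0,1)$. We require that the annuli $f^k\Psi(\mathbb T\times[0,1])$, $0\le k<q$, be disjoint, and that

$$f^q\Psi(\theta,s)=\Psi(\theta+\alpha(s),s),\qquad\alpha(s)\notin\mathbb Q,\qquad\text{for }s\in\Sigma.$$

This is the structure provided by Kolmogorov–Arnold–Moser (KAM) theory, with $q>1$ for island chains. For $s\in\Sigma$, we call $\Gamma_s=\bigcup_{k<q}f^k\Psi(\mathbb T\times\{s\})$ a *barrier*. Every orbit on a barrier is dense in it, so two barriers are equal or disjoint.

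Fix any countable family of charts, and let $K$ be the union of their barriers. For $z\in K$, let $\Gamma(z)$ be the barrier through $z$ and $\ell(z)$ its total length. Let $Z$ be the complement of $K$ and of all ergodic components. Up to a null set, $Z\subset\{\lambda=0\}\setminus K$.

**Lemma 1.**

(i) The complement of a barrier consists of two invariant open sets, its *sides*. The components of each side are permuted transitively by $f$.

(ii) For barriers $\Gamma\ne\Gamma'$, let $O$ be the side of $\Gamma$ not containing $\Gamma'$, and $O'$ the side of $\Gamma'$ not containing $\Gamma$. Then $O$ and $O'$ have disjoint closures. Hence any side of $\Gamma$ and any side of $\Gamma'$ are disjoint, are nested, or cover $\Omega$.

(iii) Let $K(x,y)$ be the union of the barriers that have $x$ and $y$ on opposite sides. For every Borel set $E$,

$$\int_{E\cap K(x,y)}\frac{dz}{\ell(z)}\le C_\Omega\sqrt{m(E)}.$$

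*Proof.* (i) A noncontractible curve of a chart cannot be disjoint from its image, since both enclose the same area with a given wall. In that case $q=1$, and the two complementary regions are invariant. Otherwise the $q$ curves bound discs of equal area, which must be disjoint. The sides are then the union of these discs and its connected exterior.

(ii) The set $O\cup\Gamma$ misses $\Gamma'$, and its components are permuted transitively. It therefore lies in a single side of $\Gamma'$, namely the one containing $\Gamma$.

(iii) By (ii), the sides containing $x$ of the barriers in $K(x,y)$ are nested. Let $a(z)$ be the area of this side for $\Gamma(z)$. The barriers between two given ones occupy an area no larger than the difference of their values of $a$. Thus the image under $a$ of area on $E\cap K(x,y)$ has density at most 1 and mass at most $m(E)$. Since $\ell\ge\iota\,g(a)$, Eq. (3) applies. ∎

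We define the *barrier distance*

$$D(x,y)=\int_{K(x,y)}\frac{dz}{\ell(z)}.\tag{4}$$

It is symmetric, bounded by $C_\Omega$, and satisfies $D(fx,y)=D(x,y)$. It obeys the triangle inequality, because a barrier that separates $x$ from $y$ and misses $z$ separates $z$ from one of them.

## III. Lagrangian flow networks

### A. Links and paths

Partition $\Omega$ into $N$ boxes $B_i$ of equal area and diameter at most $h$. The transition matrix $P_{ij}=N\,m(f(B_i)\cap B_j)$ is doubly stochastic. We consider networks depending on a parameter $\delta\ge0$.

- For $\delta=0$, there is a link $i\to j$ if $P_{ij}>0$. This is the network of Ref. [2].
- For $\delta>0$, there is a link if $\operatorname{dist}(f(B_i),B_j)<\delta$. This allows for unresolved motion that displaces a tracer by less than $\delta$ per period.

Let $d(x,y)$ be the least number of links leading from the box of $x$ to the box of $y$. A path with $n$ links between these boxes yields points $z_0,\dots,z_n$ with

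$$|z_0-x|\le h,\qquad|f(z_k)-z_{k+1}|\le\delta+h,\qquad z_n=y.\tag{5}$$

Conversely, for $\delta>0$, call $z\to z'$ a *step* if $|f(z)-z'|<\delta$, and call a sequence of consecutive steps a *chain*. If $T(x,y)$ is the least number of steps from $x$ to $y$, then $d\le T$.

### B. Closeness with and without cutoff

The out-closeness $c(x)$ is the reciprocal of the mean distance from the box of $x$ to the other $N-1$ boxes. Unreachable boxes are assigned distance $N$. The cutoff closeness $c^L(x)$ also assigns the value $N$ to all distances exceeding $L$ [2].

Let $r_L(x)$ be the number of boxes within distance $L$, including the box of $x$. The quantity $R_L=N-(N-1)/(Nc^L)$ is strictly increasing in $c^L$, so both rank the nodes identically. It equals $r_L$ minus $N^{-1}$ times the sum of the distances to these $r_L$ boxes. Hence

$$(1-L/N)\,r_L\le R_L\le r_L.\tag{6}$$

## IV. Driven vortex flow

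The model of Refs. [2,14] lives on $(\mathbb R/\pi\mathbb Z)\times[0,\pi]$ and has the stream function

$$\psi_\varepsilon=\big[A(1+\varepsilon\sin\pi t)+B\sin2x_1\big]\sin x_2,\qquad A=8.35,\quad B=-2.55.\tag{7}$$

Its period is 2. When applying the general results, we measure lengths in units of $\pi$.

The point $(\pi/4,\pi/2)$ is a saddle. For $\varepsilon=0$, its separatrix $\psi_0=A+B$ divides the domain into a vortex and two shear zones of equal area. The area fraction of the vortex is the average over $x_1$ of

$$\frac2\pi\arccos\frac{A+B}{A+B\sin2x_1}.$$

The argument of the arccosine has mean $\sqrt{(A+B)/(A-B)}>1/\sqrt2$, and arccos is concave on $[0,1]$. By Jensen's inequality, the vortex occupies less than half of the domain. The same is therefore true of all three zones.

## V. Results

### A. Closeness with cutoff

The quantity that cutoff closeness measures is the largest stretching over all time windows,

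$$S_L(x)=\max_{0\le j\le k\le L}\|\nabla f^{k-j}(f^jx)\|.$$

**Theorem 1.** Let $\Omega$ be a cylinder divided into squares of diameter $h$, and let $0\le\delta\le h$. There is $\gamma>0$, depending only on $f$ and $\Omega$, such that $h(L+1)^3S_L(x)^2\le\gamma$ implies

$$\tfrac14S_L(x)\le r_L(x)\le144\,(L+1)^3S_L(x).$$

*Proof.* We work in the covering strip and write $S=S_L(x)$ and $M_{j,k}=\nabla f^{k-j}(f^jx)$. Choose $\kappa>0$ with $|f(z+e)-f(z)-\nabla f(z)e|\le\kappa|e|^2$, and take $\gamma\le1/(72\kappa)$.

Consider points $z_j,\dots,z_k$, $k\le L$, with $|z_j-f^jx|\le2h$ and $|f(z_i)-z_{i+1}|\le2h$. Their deviations $e_i=z_i-f^ix$ satisfy

$$e_i=\sum_{l=j}^iM_{l,i}\,\xi_l,\tag{8}$$

where $\xi_j=e_j$ and each later $\xi_l$ is a jump plus a Taylor remainder. If $|\xi_l|\le3h$ for $l\le i$, then $|e_i|\le3(L+1)Sh$, and the next remainder is at most $h/(8(L+1))$. By induction, these bounds hold throughout. For small $\gamma$, the deviations are also too small to wrap around the cylinder.

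By Eqs. (5) and (8), all boxes reached with exactly $k$ links lie in

$$f^kx+\sum_{l=0}^kM_{l,k}[-3h,3h]^2.$$

This is a sum of $2k+2$ segments $[-v,v]$. Its area is four times the sum of $|\det(v,v')|$ over all pairs of segments. For coordinate vectors $u,u'$ and $l\le l'$, area preservation gives

$$|\det(M_{l,k}u,M_{l',k}u')|=|\det(M_{l,l'}u,u')|\le S.$$

The area is thus at most $72(k+1)^2h^2S$. Dividing by the box area $h^2/2$ and summing over $k\le L$ proves the upper bound.

For the lower bound, choose $j,k$ with $\|M_{j,k}\|=S$. The itinerary of almost every point is a path in the network. Hence some box $B$ reached with $j$ links lies within $2h$ of $f^jx$. For the same reason, the closures of the boxes reached with $k$ links cover $f^{k-j}(B)$.

Take two points of $B$ at distance $h/2$, aligned with the most expanded direction of $M_{j,k}$. By Eq. (8), their images are separated by at least

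$$\frac{Sh}2-2LS\,\frac h{8(L+1)}\ge\frac{Sh}4.$$

A connected set of this diameter cannot be covered by fewer than $S/4$ closed boxes. ∎

The proof does not use that the same map acts at each step. It therefore also covers time-ordered networks of aperiodic flows whose step maps have uniformly bounded second derivatives.

**Corollary 1.** In the setting of Theorem 1, let $h\to0$ and $L\to\infty$ with $L\le\beta\log(1/h)$, where $2\beta\log\max\|\nabla f\|<1$. Then

$$L^{-1}\log R_L(x)-\lambda_L(x)\to0\qquad\text{for almost every }x.$$

If $m\{\lambda=\lambda^*\}=0$ and $0<m\{\lambda>\lambda^*\}<1$, then the AUC of $c^L$ as a classifier for $\{\lambda_L>\lambda^*\}$ tends to 1.

*Proof.* The hypothesis of Theorem 1 holds at every point for small $h$. Equation (1) and $S_L\ge\|\nabla f^L\|$ give $L^{-1}\log S_L\to\lambda$ almost everywhere. The first claim now follows from Eq. (6). The indicators of $\{\lambda_L>\lambda^*\}$ and of $\{R_L>e^{L\lambda^*}\}$ both converge almost everywhere to that of $\{\lambda>\lambda^*\}$. Thus one threshold on $c^L$ misclassifies a vanishing fraction of each class. ∎

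### B. Shortest paths

**Theorem 2.** As $\delta+h\to0$, uniformly in $x,y\in\Omega$,

$$(\delta+h)\,d(x,y)\ge D(x,y)-o(1)\qquad(\delta\ge0),\tag{9}$$

$$\delta\,d(x,y)\le D(x,y)+C_\Omega\sqrt{m(Z)}+o(1)\qquad(\delta>0).\tag{10}$$

In particular, if $m(Z)=0$ and $h/\delta\to0$, then $\delta\,d\to D$ uniformly.

The proof occupies the rest of this subsection. Fix $0<\eta<1$.

#### 1. Reduction to finitely many charts

On the $q$ annuli of a chart, $s$ is a $C^1$ function. Let $J$ be the absolute Jacobian of $\Psi$. Write $\rho(s)=q\int J\,d\theta$ for the area per unit $s$, and $\ell(s)$ for the total length of the level curves of $s$. The function $w=\rho/\ell$ is continuous and positive. The barriers of the chart contribute $\int w\,ds$ to Eq. (4), integrated over the separating values of $s$.

The map $(\theta,s)\mapsto(\theta+\alpha(s),s)$ on $\mathbb T\times\Sigma$ preserves both $J\,d\theta\,ds$ and $d\theta\,ds$. Since $\alpha(s)$ is irrational, $J(\cdot,s)$ is constant for almost every $s\in\Sigma$. The only invariant probability measure $\mu_s$ on $\Gamma_s$ is $d\theta/q$ on each curve. As $|\nabla s|=|\partial_\theta(f^k\Psi)|/J$ on the $k$th annulus, we obtain

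$$\int w\,|\nabla s|\,d\mu_s=1\qquad\text{for almost every }s\in\Sigma.\tag{11}$$

Assign each barrier to the first chart containing it. By inner regularity, we can select finitely many charts and compact, nowhere dense sets $\Sigma'\subset\Sigma$ with three properties:

- Equation (11) holds for every $s\in\Sigma'$.
- The compact sets of barriers selected from different charts are disjoint.
- Their union $K'$ satisfies $m(K\setminus K')\le\eta$.

Define $D'$ as in Eq. (4), using only $K'$. Lemma 1(iii) gives $0\le D-D'\le C_\Omega\sqrt\eta$.

#### 2. Lower bound

Let $W=w|\nabla s|$ on $K'$ and $W=0$ elsewhere. This function is bounded and upper semicontinuous. An ergodic measure that charges $K'$ is one of the $\mu_s$. By Eq. (11) and the ergodic decomposition, $\int W\,d\mu\le1$ for every invariant probability measure $\mu$.

A barrier separating $z$ from $z'$ meets a shortest segment $[z,z']$. The change-of-variables inequality for $s$ along that segment shows that $D'(z,z')$ is at most the line integral of $W$ over $[z,z']$. For a sequence as in Eq. (5), invariance of $D'$ and the triangle inequality now give

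$$D'(x,y)\le h\sup W+(\delta+h)\,n\int W\,d\nu.\tag{12}$$

Here $\nu$ is the average of the normalized length measures on the $n$ segments $[f(z_k),z_{k+1}]$.

Suppose that $(\delta+h)n\le D'(x,y)-b$ for some $b>0$, along a sequence with $\delta+h\to0$ and arbitrary endpoints. If $n$ is bounded along a subsequence, Eq. (12) gives $D'(x,y)\to0$ there, a contradiction. If $n\to\infty$, every weak limit of $\nu$ is invariant, so $\limsup\int W\,d\nu\le1$. Since $(\delta+h)n$ is bounded, Eq. (12) yields $D'(x,y)\le(\delta+h)n+o(1)$, again a contradiction.

Letting $\eta\to0$ proves Eq. (9). The same argument with $h=0$ gives

$$\delta\,T(x,y)\ge D(x,y)-o(1).\tag{13}$$

#### 3. Moving along and across barriers

From now on $\delta>0$. Any two points of a fixed barrier are joined by a chain of $o(1/\delta)$ steps, uniformly in the points. To see this, let $\Lambda$ bound $|\partial_\theta(f^k\Psi)|$ for $k<q$. Each step can add any shift smaller than $\delta/\Lambda$ to $\theta$, and these shifts commute with $f$. Given $\sigma>0$, there is $n_0$ such that among any $n_0$ consecutive iterates, one lies on the curve of the target and within $\sigma$ of it in $\theta$. Hence $\Lambda\sigma/\delta+n_0+1$ steps suffice, and $\sigma$ is arbitrary.

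For an interval $I=[s_-,s_+]$ with endpoints in $\Sigma'$, call the set $\mathcal A=\{s\in I\}$ a *band*. It is bounded by two barriers $\Gamma_\pm$. Its complement consists of a side $O_-$ of $\Gamma_-$ and a side $O_+$ of $\Gamma_+$. These sides are invariant and a positive distance apart, and $\mathcal A$ is invariant as well.

Each $\Sigma'$ is compact and nowhere dense. Apart from finitely many points, it can thus be covered by finitely many disjoint, arbitrarily short intervals of this kind, with arbitrarily small excess length. We choose them so that the bands are pairwise disjoint, each has area at most $\eta$, and

$$\sum_I\int_{I\setminus\Sigma'}w\,ds\le\eta.\tag{14}$$

If the intervals are short enough, each band can be crossed in either direction, from some point of one boundary barrier to some point of the other, in at most

$$1+\frac{1+\eta}\delta\int_Iw\,ds\tag{15}$$

steps. To prove this, fix on each selected chart a smooth vector field $X$ with $|X|\le1$ and $X\cdot\nabla s\ge(1-\eta/4)|\nabla s|$. Put $U_0=\Gamma_-$ and $U_{n+1}=(fU_n)^\delta$. As long as $U_{n+1}$ misses $\Gamma_+$, the function

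$$\varphi=\max\{0,\;1-\operatorname{dist}(\cdot,fU_n)/\delta\}$$

equals 1 on $\Gamma_-$ and 0 on $\Gamma_+$. The divergence theorem for $\varphi X$ on the invariant set $\mathcal A$ gives

$$(1-\eta/4)\,\ell(s_-)-m(\mathcal A)\max|\operatorname{div}X|\le\int_{\mathcal A}|\nabla\varphi|\le\frac{m(\mathcal A\cap U_{n+1})-m(\mathcal A\cap U_n)}\delta.$$

As the intervals shrink, $m(\mathcal A)\to0$ and $m(\mathcal A)/\int_Iw\,ds-\ell(s_-)\to0$ uniformly. For short intervals, the left-hand side therefore exceeds $m(\mathcal A)/\big((1+\eta)\int_Iw\,ds\big)$. The total gain in area cannot exceed $m(\mathcal A)$, which proves Eq. (15). The opposite direction is identical.

We now fix these bands.

#### 4. The cost of the remaining domain

A *route* is a sequence of steps and *free moves*. A free move joins any two points of the same band.

**Lemma 2.** Any two points are joined by a route with at most $\big(C_\Omega\sqrt{m(Z)+2\eta}+o(1)\big)/\delta$ steps, uniformly in the points.

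*Proof.* Each ergodic component lies, up to a null set, inside one band or outside all of them. Let $H_1,\dots,H_t$ consist of the bands and finitely many components outside them. We choose these so that the remainder $Z'$ has area at most $m(Z)+2\eta$.

Let $U_n$ be the set reached from $x$ by routes with at most $n$ steps, and put $V_n=m(U_n)$. Then

$$U_{n+1}\supset U_n\cup(fU_n)^\delta.\tag{16}$$

Let $n_*$ be the first index with $V_{n_*}=1$, so that $U_{n_*+1}=\Omega$. By Eq. (2), $n_*$ is finite and

$$G(V_{n+1})-G(V_n)\ge\iota\delta\qquad(n+1<n_*).\tag{17}$$

Fix $b,\sigma>0$, and call $n<n_*$ *slow* if $V_{n+1}-V_n\le b\delta$. At most $1/(b\delta)$ indices are not slow. We claim that for small $\delta$, every slow $n$ satisfies

$$m(H_i\cap U_n)\le\sigma\quad\text{or}\quad m(H_i\setminus U_n)\le\sigma,\qquad i=1,\dots,t.\tag{18}$$

For bands this is immediate, since a band that meets $U_n$ is contained in it. Suppose that it fails for an ergodic component along a sequence $\delta\to0$, with arbitrary starting points. Put $E=fU_n$. Equation (16) and area preservation imply

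$$m(E^\delta\setminus E)\le b\delta,\qquad m(E\,\triangle\,U_n)\le2b\delta.$$

The functions $\varphi=\max\{0,1-\operatorname{dist}(\cdot,E)/\delta\}$ thus satisfy $\|\nabla\varphi\|_1\le b$ and $\|\varphi-1_E\|_1\le b\delta$. By Rellich's theorem, along a subsequence $1_E$ and $1_{U_n}$ converge in $L^1$ to the same indicator function. The limiting set is invariant. Both it and its complement meet the component in area at least $\sigma$, contradicting ergodicity.

The family of sets $H_i$ with $m(H_i\setminus U_n)\le\sigma$ grows with $n$. The slow indices therefore fall into at most $t+1$ successive groups on which this family is constant. If $n'\le n''$ are the first and last indices of a group, Eq. (18) gives

$$V_{n''}-V_{n'}\le m\big(Z'\cap(U_{n''}\setminus U_{n'})\big)+t\sigma.$$

The intervals $[V_{n'},V_{n''}]$ have disjoint interiors, and their total length is at most $m(Z')+t(t+1)\sigma$. Equations (17) and (3) yield

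$$n_*\le\frac1{b\delta}+t+1+\frac{C_\Omega}\delta\sqrt{m(Z')+t(t+1)\sigma}.$$

Multiply by $\delta$ and let $\delta\to0$. Then let $b\to\infty$ and $\sigma\to0$. ∎

#### 5. Upper bound

Take $\delta$ smaller than the distance between any two bands, and smaller than $\operatorname{dist}(O_-,O_+)$ for each band. Suppose first that $x$ and $y$ lie outside all bands.

Start with a route from Lemma 2. Going through the bands in the order in which they are met, replace the part between the first and last visit by one free move. Each band is now entered and left at most once, and the number of steps has not increased.

We may place the ends of each free move on the boundary of its band $\mathcal A$. If $z\to z'$ is the entering step, then $f(z)\notin\mathcal A$. We replace $z'$ by the first point of $[f(z),z']$ in $\mathcal A$. If $z\to z'$ is the leaving step, we replace $z$ by the preimage of the last point of $[f(z),z']$ in $\mathcal A$. Both remain valid steps.

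Away from its visit to $\mathcal A$, the route cannot pass between $O_-$ and $O_+$. Steps are too short, and every other band lies within one of these two sets. The free move in $\mathcal A$ therefore begins and ends on the same barrier, unless $\mathcal A$ separates $x$ from $y$.

In the first case, we replace the free move by $o(1/\delta)$ steps along that barrier. In the second, we move along one barrier, cross the band using Eq. (15), and move along the other. All barriers of $K'$ in such a band separate $x$ from $y$. There are finitely many bands, so Eq. (14) gives

$$\delta\,T(x,y)\le C_\Omega\sqrt{m(Z)+2\eta}+(1+\eta)\big(D(x,y)+\eta\big)+o(1).\tag{19}$$

Finally, suppose that $x$ lies in a band. By Eqs. (2) and (3), chains from $x$ with at most $C_\Omega\sqrt\eta/\delta+1$ steps reach a set of area greater than $\eta$. One of them leaves the band, and its first point $x'$ outside that band lies in no band. If $y$ lies in a band, the sets $Y_0=\{y\}$, $Y_{n+1}=f^{-1}(Y_n^\delta)$ likewise give an equally short chain to $y$ from a point $y'$ in no band. Otherwise put $x'=x$ or $y'=y$, respectively. By Eq. (13),

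$$D(x',y')\le D(x,y)+2C_\Omega\sqrt\eta+o(1).$$

Hence Eq. (19) holds for all pairs, with an additional error $O(\sqrt\eta)$. Since $d\le T$ and $\eta$ is arbitrary, Eq. (10) follows. ∎

### C. Closeness without cutoff

Let $a(z,x)$ be the area of the side of $\Gamma(z)$ that does not contain $x$. By Fubini's theorem,

$$F(x):=\int_\Omega D(x,y)\,dy=\int_K\frac{a(z,x)}{\ell(z)}\,dz.\tag{20}$$

**Corollary 2.** Uniformly in $x$,

$$\frac{\delta+h}{c(x)}\ge F(x)-o(1)\quad(\delta\ge0),\qquad\frac\delta{c(x)}\le F(x)+C_\Omega\sqrt{m(Z)}+o(1)\quad(\delta>0).$$

The function $F$ is invariant, hence almost everywhere constant on each ergodic component. It attains its minimum exactly at the points that lie on a side of area at least $1/2$ of almost every barrier.

*Proof.* Average Theorem 2 over $y$. Assigning distance $N$ to unreachable boxes preserves Eq. (9), because $hN\to\infty$. Invariance is inherited from $D$.

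The integrand in Eq. (20) is smallest when $x$ lies on the larger side, so it remains to show that points as described exist. Otherwise the sides of area less than $1/2$ would cover $\Omega$. Take a minimal finite subcover. By Lemma 1(ii), its members are disjoint. This is impossible, since they are open and $\Omega$ is connected. ∎

If $m(K)>0$, then $\min F>0$. In particular, for square boxes and $\delta=0$, the mean distance from *every* node is at least a constant times $\sqrt N$. Such a network is not a small world, however large its chaotic region. This does not conflict with Ref. [5], where only the boxes of one chaotic component are retained.

The ranking by closeness can even be opposite to the ranking by chaos.

**Example.** Katok [15] constructed an ergodic, smooth, area-preserving disc map with $\lambda>0$ almost everywhere that agrees with the identity to infinite order at the boundary. Place it in a concentric disc of area $1/10$ inside the disc $\Omega$. Outside, rotate each circle by an angle that increases strictly and smoothly with the radius and vanishes to infinite order at the inner circle.

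Almost every outer circle is a barrier, so $m(Z)=0$. The function $F$ is constant on the chaotic disc. On the circle enclosing area $v>1/10$, Eq. (20) gives

$$F(v)-F(1/10)=\int_{1/10}^v\frac{2t-1}{2\sqrt{\pi t}}\,dt=\frac{p(v)-p(1/10)}{\sqrt\pi},\qquad p(v)=\tfrac23v^{3/2}-v^{1/2}.$$

The function $p$ is convex, and $p(1)=-1/3<p(1/10)$. The difference is therefore negative for all $v\in(1/10,1]$, so the chaotic disc has the lowest limiting closeness. As $\delta\to0$ with $h/\delta\to0$, the AUC of $c$ for detecting $\{\lambda>0\}$ tends to **zero**.

For $\delta=0$, no general upper bound on distances is possible: a horizontal shear leaves the rows of a square grid disconnected. Nevertheless, closeness is still invariant to leading order if the flow is not aligned with the grid.

**Proposition 1.** Let $\Omega$ be a cylinder divided into squares, let $\delta=0$, and suppose that all four entries of $\nabla f$ are nonzero almost everywhere. For any constants $b_h$, the functions $u=\arctan(h/c-b_h)$ have a subsequence converging in $L^1$ to an invariant function as $h\to0$. On each ergodic component, $h/c$ minus its median there tends to zero in measure.

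*Proof.* Since $P$ is doubly stochastic, every link lies on a cycle, so linked nodes reach the same boxes. For a link $i\to j$, this gives $1/c_i\le1+1/c_j$, and hence $u_i-u_j\le h$. As $\sum P_{ij}(u_i-u_j)=0$,

$$\|u\circ f-u\|_1=N^{-1}\sum_{i,j}P_{ij}|u_i-u_j|\le2h.\tag{21}$$

Let $Q$ be a compact subset of the open set of full area on which $\nabla f^{-1}$ has no zero entry. Consider a grid edge in $Q$ between boxes $j$ and $j'$. The preimage of its middle third is a nearly straight arc of length comparable to $h$, with direction bounded away from both axes. It therefore contains a point whose distance from all grid lines is comparable to $h$. The box $i$ containing that point satisfies $P_{ij},P_{ij'}\ge\kappa_Q$, with $\kappa_Q>0$ independent of $h$. Thus

$$|u_j-u_{j'}|\le\kappa_Q^{-1}\big(P_{ij}|u_i-u_j|+P_{ij'}|u_i-u_{j'}|\big).$$

Summing over edges uses each pair $(i,j)$ at most four times. By Eq. (21), the total variation of $u$ inside $Q$ is $O(h^2N)=O(1)$. Compactness for functions of bounded variation [13] and an exhaustion by sets $Q$ give a convergent subsequence. Its limit is invariant by Eq. (21).

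If $b_h$ is the median of $h/c$ on an ergodic component, every such limit is constant there with median zero. This proves the last claim. ∎

### D. Application to the driven vortex

Theorem 1 and Corollary 2 hold for the flow (7) at every driving amplitude. Proposition 1 holds whenever $A(1-|\varepsilon|)>|B|$, which includes the value $\varepsilon=0.2$ of Ref. [2]. Indeed, after reversing the second coordinate, the linearization at the saddle has zero diagonal and positive off-diagonal entries $A(1+\varepsilon\sin\pi t)+B$ and $4|B|$. All entries of $\nabla f$ are then nonzero at the saddle, and by analyticity they are nonzero almost everywhere.

For weak driving, the whole closeness field can be identified. Let $F_0$ be given by Eq. (20), with the streamlines of $\psi_0$ as barriers.

**Corollary 3.** For the flow (7),

$$\lim_{\varepsilon\to0}\ \limsup_{\delta\to0,\ h/\delta\to0}\ \sup_x\Big|\frac\delta{c(x)}-F_0(x)\Big|=0.$$

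The function $F_0$ attains its minimum exactly on the separatrix.

*Proof.* We use the following form of the KAM theorem [16,17]. Let $f_\varepsilon$ be an analytic family of exact area-preserving maps with $f_0(\theta,s)=(\theta+\alpha(s),s)$ and $\alpha'\ne0$ near a closed annulus. For every $\sigma>0$ and all small $\varepsilon$, the map $f_\varepsilon$ has a chart with $q=1$ that is $\sigma$-close to the identity in $C^1$, and whose parameter set omits measure at most $\sigma$.

In each of the three zones, the period of the streamlines is analytic and diverges at the separatrix. Hence $\alpha'$ has only isolated zeros. Almost every streamline is a barrier at $\varepsilon=0$, and finitely many disjoint twist annuli cover all but area $\eta$.

For small $\varepsilon$, the corresponding KAM charts give $m(Z)\le m(\Omega\setminus K)\le2\eta$. Their weights $w$ approach the unperturbed ones uniformly as $\sigma\to0$. A perturbed barrier separates $x$ from $y$ exactly when its streamline does, unless one of the two points is within $O(\sigma)$ of that streamline. Together with Lemma 1(iii) for the omitted streamlines, this gives $\sup|F-F_0|=O(\sqrt\eta)$ for small $\sigma$. Corollary 2 and $\eta\to0$ prove the limit.

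By Section IV, the separatrix lies on the strictly larger side of every other streamline. Any point off the separatrix lies on the smaller side of all streamlines between it and the separatrix. The last claim follows from Corollary 2. ∎

The maximum of closeness near the separatrix thus results from the areas of the three zones. It is already present at $\varepsilon=0$, where there is no chaos. If $|B|$ is raised toward $A$, the vortex eventually occupies more than half of the domain. The maximum then moves to the regular streamline that encloses half of the area.

## VI. Discussion and Conclusions

We have separated two effects behind the numerical findings of Ref. [2]. With a short cutoff, closeness measures the largest stretching over all time windows, and it becomes an asymptotically perfect classifier for the FTLE under the conditions of Corollary 1. Without cutoff, it measures the cost of crossing invariant curves, while ergodic components contribute nothing at leading order. A short cutoff should therefore be retained when the aim is to detect chaos.

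The scope of the results differs between the two kinds of network. Theorem 1, the lower bound (9), and Proposition 1 apply to the original network with $\delta=0$. The upper bound (10) requires $\delta>0$. When $m(Z)=0$, it matches the lower bound up to the factor $1+h/\delta$, so the exact constant is obtained for $h\ll\delta$. We have not determined the constant for $\delta=0$.

The remainder $m(Z)$ vanishes when barriers and ergodic components fill the domain, and it tends to zero for weak driving. We have not bounded it for the vortex flow at $\varepsilon=0.2$. Doing so would require a quantitative description of the regular orbits of that flow.
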